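\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\al}[1]{\mathfrak{#1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[No differentiable compactification in higher rank]
{A short proof that symmetric spaces of higher rank have no
differentiable compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kloeckner proved that the Hadamard compactification of a noneuclidean
symmetric space of higher rank has no differentiable structure making
the action of the isometry group differentiable. We give a short proof,
with no classification and no case distinction: the Jacobian of one
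transvection along the boundary of one flat would be a nonconstant
continuous function with finitely many values on a connected sphere.
The argument excludes such a structure even on the sphere at infinity
alone.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a simply connected, nonpositively curved symmetric space of
dimension $n$ and rank $k$, possibly with a Euclidean factor. We write
$G$ for its isometry group and $G_0$ for the identity component of $G$.

The asymptote classes of geodesic rays of $M$ form a topological sphere
$M(\infty)$ of dimension $n-1$. It bounds a closed ball
$\overline{M}=M\cup M(\infty)$, the \emph{Hadamard compactification},
to which the action of $G$ extends continuously. Kloeckner
\cite{Kloeckner} showed that in higher rank this action cannot be made
differentiable unless $M$ is Euclidean. We deduce his theorem from the
computation of one determinant.

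\subsection{Differentiable compactifications}

Differentiable structures on $\overline{M}$ or $M(\infty)$ are always
assumed to induce the usual (cone) topology. An action of a Lie group
$L$ on a manifold $N$ is called $C^1$ when the map $L\times N\to N$ is
$C^1$. The following terminology comes from \cite{Kloeckner}.

\begin{definition}
A $C^1$ structure on the manifold with boundary $\overline{M}$,
extending that of $M$, is a \emph{differentiable Hadamard
compactification} if it makes the action of $G$ of class $C^1$. It is a
\emph{weak} one if it does so for the action of $G_0$.
\end{definition}

\subsection{Existence and nonexistence}

\paragraph{Rank $1$ and Euclidean spaces.}
These spaces have real analytic Hadamard compactifications, such as
Klein's ball for the real hyperbolic space $\Hyp^n$ and a closed
hemisphere for $\R^n$; see \cite[Section 1]{Kloeckner}. In rank $1$
they are classified in \cite{KloecknerAH}.

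\paragraph{Higher rank.}
For all other spaces we prove the statement below. Its second assertion
is the theorem of \cite{Kloeckner}, in the strong form given at the end
of that paper.

\begin{theorem}\label{main}
If $M$ is noneuclidean and $k\geqslant 2$, then no $C^1$ structure on
$M(\infty)$ makes the action of $G_0$ of class $C^1$. In particular,
$M$ has no differentiable Hadamard compactification, not even a weak
one.
\end{theorem}

The second assertion follows from the first by restriction to the
boundary.

\paragraph{Earlier work.}
Kloeckner's proof, the only earlier one we know, takes place at the
endpoint of a singular geodesic whose parallel set is
$F\times\R^{k-1}$, with $F$ of rank $1$. He follows an isotropy
representation from the interior out to that point, splits the tangent
space there into three parts, and extracts a representation of
dimension $\dim F$ of the connected isometry group of $F$. He then
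excludes it using the classification of rank $1$ spaces, with separate
arguments in even and odd dimension.

These steps are not needed here, because we compute at \emph{regular}
points, where the orbit and the apartment have complementary
dimensions. We do keep two ideas from \cite[Section 5]{Kloeckner}, and
prove what we need of them: root spaces provide eigenvectors for the
differential of a transvection, and the inverse function theorem bounds
the topological dimension of a set of fixed points. The principle that
group relations prescribe derivatives at fixed points, and can thereby
obstruct smoothing, is also known in one-dimensional dynamics
\cite{BMNR,BLT}.

\paragraph{Structure of the paper.}
Section \ref{prelim} sets up notation and proves two elementary lemmas.
Section \ref{example}, which is only an illustration, runs the argument
on $\Hyp^2\times\R$. Section \ref{proof} contains the proof of the
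theorem.

\section{Apartments and fixed points}\label{prelim}

\subsection{Apartments}

We assume henceforth that $M$ is noneuclidean, that is, $n>k$. The
notions recalled here are standard; see \cite[Chapter 2]{Eberlein}.

Fix a point $o\in M$ and a maximal flat through $o$. Let $\al{g}$,
$\al{k}$ and $\al{a}$ be the Lie algebras of $G$, of the stabilizer of
$o$, and of the abelian group of transvections along the flat. We
identify $\al{a}$ with the tangent space of the flat at $o$ and denote
by $S$ its unit sphere, of dimension $k-1$. For $v\in S$, the geodesic
with initial velocity $v$ is $\gamma_v(t)=\exp(tv)\,o$. We put
$\xi_v=\gamma_v(+\infty)$. The map $v\mapsto\xi_v$ is a continuous
injection of $S$ into $M(\infty)$, and its image is called an
\emph{apartment}.

A \emph{root} is a nonzero linear form $\lambda$ on $\al{a}$ such that
\[
\al{g}_\lambda=\{Y\in\al{g} : [X,Y]=\lambda(X)Y
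\text{ for all } X\in\al{a}\}
\]
has positive dimension $m_\lambda$. There are finitely many roots. A
vector $v\in S$ is \emph{regular} if no root vanishes on it, so regular
vectors are dense in $S$. For each of them we have the Iwasawa
decomposition
\[
\al{g}=\al{k}\oplus\al{a}\oplus\al{n}_v,
\qquad\text{where }\
\al{n}_v=\bigoplus_{\lambda(v)<0}\al{g}_\lambda .
\]
For $M$ of noncompact type this is \cite[Proposition 6.43]{Knapp}. A
Euclidean factor $\R^d$ adds $\al{so}(d)$ to $\al{k}$ and $\R^d$ to
$\al{a}$ without changing the root spaces, so the decomposition holds
in general. We only use that
\begin{equation}\label{iwasawa}
\al{n}_v\cap\al{k}=0
\qquad\text{and}\qquad
\dim\al{n}_v=n-k>0 .
\end{equation}

Our first lemma is part of the classical description of stabilizers of
points at infinity. Its proof uses the fact that, in a Hadamard
manifold, $t\mapsto\dist(\gamma(t),\sigma(t))$ is convex for any two
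geodesics $\gamma$ and $\sigma$ \cite[Proposition II.2.2]{BH}.

\begin{lemma}\label{free}
Let $v\in S$ be regular and $Y\in\al{n}_v$. If $\exp(sY)$ fixes $\xi_v$
for all $s\in\R$, then $Y=0$.
\end{lemma}

\begin{proof}
Write $Y=\sum_{\lambda(v)<0}Y_\lambda$ with
$Y_\lambda\in\al{g}_\lambda$, fix $s$, and set
\[
\delta(t)=\dist\bigl(\exp(sY)\gamma_v(t),\gamma_v(t)\bigr)
=\dist\Bigl(\exp\Bigl(s\sum e^{-t\lambda(v)}Y_\lambda\Bigr)o,\,o\Bigr).
\]
This function is convex, and it is bounded on $[0,+\infty)$ because
$\exp(sY)$ fixes $\xi_v$. Hence it is nonincreasing on $\R$. By the
second expression it tends to $0$ as $t\to-\infty$, so $\delta(0)=0$.
Thus $\exp(sY)$ fixes $o$ for every $s$, and
$Y\in\al{n}_v\cap\al{k}=0$.
\end{proof}

\subsection{Fixed points}

An apartment need not be a differentiable submanifold for a given
structure on $M(\infty)$. The next lemma lets us use its dimension
nevertheless.

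\begin{lemma}\label{fixed}
Let $f$ be a $C^1$ map from a $C^1$ manifold to itself, and let $\iota$
be a continuous injection of a topological $m$-manifold into the set of
fixed points of $f$. Then $\dim\ker(df(x)-\id)\geqslant m$ at every
point $x$ of the image of $\iota$.
\end{lemma}

\begin{proof}
Work in a chart centered at $x$, and let $p$ be a linear projection
onto $E=\ker(df(0)-\id)$. The $C^1$ map $y\mapsto(p(y),f(y)-y)$ has
injective differential at $0$, so it is injective near $0$. Therefore
$p$ is injective on the fixed points of $f$ close to $0$, and
$p\circ\iota$ gives a continuous injection of a nonempty open subset of
$\R^m$ into $E$. By invariance of domain, $\dim E\geqslant m$.
\end{proof}

\section{The example of $\Hyp^2\times\R$}\label{example}

View $\Hyp^2$ as the upper half-plane. The boundary of $\Hyp^2\times\R$
is a $2$-sphere, with two poles joined by one meridian for each point
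of $\R\cup\{\infty\}$. Isometries of $\Hyp^2$ permute the meridians and
preserve latitude, so $g:z\mapsto 2z$ fixes the meridians of $0$ and
$\infty$ pointwise.

Suppose the action is $C^1$, and let $\xi$ lie on the open meridian of
$0$. The flow $h_s:z\mapsto z+s$ moves $\xi$, and
$gh_s\xi=h_{2s}\xi$. Its velocity at $\xi$ is thus an eigenvector of
$dg(\xi)$ with eigenvalue $2$. The other eigenvalue is $1$ by Lemma
\ref{fixed}, so $g$ has Jacobian $2$ along this meridian. In the same
way, the flow $z\mapsto z/(1+sz)$ shows that $g$ has Jacobian $1/2$
along the meridian of $\infty$. The two meridians meet at the poles,
where the Jacobian therefore cannot be continuous.

\section{Proof of Theorem \ref{main}}\label{proof}

Assume that $M(\infty)$ has a $C^1$ structure for which the action of
$G_0$ is $C^1$. Choose a regular vector $H\in S$ and let $g=\exp H$.
Since $\al{a}$ is abelian, $\dist(g\gamma_v(t),\gamma_v(t))$ does not
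depend on $t$, so $g$ fixes $\xi_v$ for every $v\in S$. We can
therefore define
\[
J:S\to\R,\qquad J(v)=\det dg(\xi_v).
\]
This function is continuous, as one sees by reading $g$ in the same
chart at the source and at the target.

\begin{lemma}\label{jacobian}
For every regular $v\in S$,
\begin{equation}\label{formula}
J(v)=\prod_{\lambda(v)<0}e^{m_\lambda\lambda(H)} .
\end{equation}
\end{lemma}

\begin{proof}
Write $\xi=\xi_v$, and let $\varphi:\al{g}\to T_\xi M(\infty)$ be the
differential at the identity of the orbit map $h\mapsto h\xi$.

The map $\varphi$ is injective on $\al{n}_v$. Indeed, the velocity of
the curve $s\mapsto\exp(sY)\xi$ at time $s$ is the image of
$\varphi(Y)$ under the differential of $\exp(sY)$. If $Y\in\al{n}_v$
and $\varphi(Y)=0$, this curve is constant, and $Y=0$ by Lemma
\ref{free}.

Differentiating $g(h\xi)=(ghg^{-1})\xi$ with respect to $h$ gives
$dg(\xi)\circ\varphi=\varphi\circ\Ad(g)$. Now $\Ad(g)$ acts on
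$\al{g}_\lambda$ as the scalar $e^{\lambda(H)}$, which differs from $1$
because $H$ is regular. So $\varphi(\al{n}_v)$ is a subspace of
dimension $n-k$, invariant under $dg(\xi)$, on which $dg(\xi)$ fixes no
nonzero vector and has the right-hand side of \eqref{formula} as its
determinant.

Since $g$ fixes the apartment pointwise, Lemma \ref{fixed} shows that
$\ker(dg(\xi)-\id)$ has dimension at least $k-1$. As
$(n-k)+(k-1)=\dim M(\infty)$, we obtain
\[
T_\xi M(\infty)=\varphi(\al{n}_v)\oplus\ker(dg(\xi)-\id),
\]
and \eqref{formula} follows.
\end{proof}

There are finitely many roots, so by \eqref{formula} the continuous
function $J$ takes finitely many values on a dense subset of $S$, hence
on all of $S$. Since $k\geqslant2$, the sphere $S$ is connected, and
$J$ is constant. But the products in \eqref{formula} are nonempty by
\eqref{iwasawa}, whence
\[
J(H)<1<J(-H).
\]
This contradiction proves Theorem \ref{main}.\qed

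\medskip

The last step shows the role of each hypothesis: in rank $1$ the sphere
$S$ is disconnected, and in a Euclidean space there are no roots.

\end{document}
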